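\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\cqq}{{q'(\cdot)}}
\newcommand{\sss}{{s(\cdot)}}
\newcommand{\avg}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Testing conditions and the $A_2$ theorem on $L^{p(\cdot)}$]
{Two-weight testing conditions and the $A_2$ theorem on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of measures for which the Hardy--Littlewood
maximal operator, the fractional maximal operators and the Riesz
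potentials map $L^\pp(\sigma)$ into $L^\qq(\mu)$, where $\pp\le\qq$ are
log-H\"older continuous. The conditions are of Sawyer type, and the
measures are only assumed to be locally finite. We also find the sharp
one-weight bounds: on $L^\pp_w$ the norm of the maximal operator is at
most $C[w]_{A_\pp}^{(p^-)'}$, and that of a Calder\'on--Zygmund operator
is at most $C[w]_{A_\pp}^{\max\{(p^-)',\,p^+\}}$. These powers, and their
fractional analogs, are optimal for every such exponent $\pp$. The proofs
extend to trees of cubes a method that Cruz-Uribe, Dalmasso,
Mart\'in-Reyes and Ortega Salvador used for nested intervals.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper is about weighted norm inequalities for maximal operators,
potentials and singular integrals. Fix $0\le\alpha<n$ and put
$\lambda=1-\alpha/n$. For a Radon measure $\sigma$ on $\R^n$ and $f\ge0$,
the fractional maximal operator and, when $\alpha>0$, the Riesz potential
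are
\[
M_\alpha(f\sigma)(x)=\sup_{Q\ni x}\frac1{|Q|^\lambda}\int_Q f\,d\sigma,
\qquad
I_\alpha(f\sigma)(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n\lambda}}\,d\sigma(y).
\]
Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the
side length of $Q$. We omit $\sigma$ when it is Lebesgue measure, and
$M=M_0$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of
the functions, cubes, measures and weights involved; $A\sim B$ means
$A\lesssim B\lesssim A$.

\medskip

We begin with the two results from the constant exponent theory that we
intend to generalize. The first is Sawyer's solution of the two-weight
problem~\cite{S82,S88}.

\begin{thm}\label{thm:sawyer}
Let $1<p\le q<\infty$. Then
$M_\alpha(\cdot\,\sigma):L^p(\sigma)\to L^q(\mu)$ if and only if
\[
\|\chi_QM_\alpha(\chi_Q\sigma)\|_{L^q(\mu)}\le C\|\chi_Q\|_{L^p(\sigma)}
\quad\text{for all cubes } Q.
\]
The operator $I_\alpha(\cdot\,\sigma)$ is bounded if and only if it
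satisfies the same condition together with the dual one, in which
$(\sigma,p)$ and $(\mu,q')$ are interchanged.
\end{thm}

The second gives the sharp dependence on the weight in the one-weight
case. It is due to Buckley~\cite{Bu} for $M$, to Hyt\"onen~\cite{Hy12} for
general Calder\'on--Zygmund operators (the $A_2$ theorem), and to Lacey,
Moen, P\'erez and Torres~\cite{LMPT} for $\alpha>0$. We treat weights as
multipliers.

\begin{thm}\label{thm:A2}
Let $1<p\le q<\infty$, $1/q=1/p-\alpha/n$, and
$[w]=\sup_Q|Q|^{-\lambda}\|w\chi_Q\|_q\|w^{-1}\chi_Q\|_{p'}$. As operators
from $L^p(w^p)$ to $L^q(w^q)$, $M_\alpha$ has norm
$\lesssim[w]^{\lambda p'}$, while $I_\alpha$ and, for $\alpha=0$,
Calder\'on--Zygmund operators have norm
$\lesssim[w]^{\lambda\max\{p',q\}}$. These powers are sharp.
\end{thm}

On variable Lebesgue spaces the qualitative one-weight theory is well
understood. For log-H\"older continuous exponents, $M$ is bounded on
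$L^\pp_w$ exactly when $w\in A_\pp$ \cite{CDH,CFN}, and the corresponding
inequalities for fractional and singular integrals are
in~\cite{BDP,CW}. Gon\c{c}alves, Oikari and Roberts~\cite{GOR} have
recently given a one-weight criterion of $A_1$ type for more general
exponents. Quantitative estimates in terms of the $A_\pp$ constant appear
in~\cite{CP,NP}, but as far as we know the sharp powers have not been
determined.

Less is known for two weights. Berezhnoi~\cite{Ber} characterized the
weak-type inequality for a class of Banach function spaces that includes
$L^\pp$ with log-H\"older continuous $\pp$. For the strong type,
Kokilashvili and Meskhi~\cite{KM} and Mamedov and Zeren~\cite{MZ} obtained
Sawyer-type results under additional hypotheses, such as a doubling
condition on $\sigma$. Hypotheses of this kind enter because one has to
bound $\sigma(Q)^{p(x)-p(y)}$ for $x,y\in Q$, which is impossible for a
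general measure. In the one-weight case the same factor is bounded, but
the bound depends on the weight, and this obstructs sharp estimates.

\medskip

Our purpose is to prove the full analogs of Theorems~\ref{thm:sawyer}
and~\ref{thm:A2}. The starting point is the work of Cruz-Uribe, Dalmasso,
Mart\'in-Reyes and Ortega Salvador~\cite{CDMO} on the Calder\'on operator
and the Stieltjes transform, which builds on~\cite{DMO}. They work with
nested intervals $(0,b_k)$, split the norm over the differences
$[b_{k+1},b_k)$, replace the exponent by a constant on each difference, and
conclude with a weighted maximal operator that is bounded for every
measure. They then reach the fractional case by a Hedberg-type inequality.
We follow this plan with a tree of dyadic cubes in place of a chain of
intervals. The new point is that the exponent is frozen only in expressions
that do not involve the measure of a cube.

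We first fix the definitions; see~\cite{CF,DHHR} for background. Let
$\mc P$ be the set of Borel functions $\pp$ on $\R^n$ with
$1<p^-\le p^+<\infty$. Here $p^-_E$ and $p^+_E$ are the infimum and the
supremum of $\pp$ on $E$, and $E$ is omitted if $E=\R^n$. The conjugate
exponent is given by $1/p(x)+1/p'(x)=1$, and
\[
\|f\|_{L^\pp(\sigma)}
=\inf\Big\{t>0:\int_{\R^n}(|f(x)|/t)^{p(x)}\,d\sigma(x)\le1\Big\}.
\]
For Lebesgue measure we write $\|f\|_\pp$. A weight is a measurable
function with $0<w<\infty$ a.e., and $L^\pp_w$ has the norm $\|fw\|_\pp$.

\begin{defn}
An exponent $\pp\in\mc P$ is log-H\"older continuous, written $\pp\in LH$,
if for some constants $C_0$, $C_\infty$, $p_\infty$ and all $x\ne y$,
\[
|p(x)-p(y)|\le\frac{C_0}{\log(e+|x-y|^{-1})},\qquad
|p(x)-p_\infty|\le\frac{C_\infty}{\log(e+|x|)}.
\]
\end{defn}

Our test functions are not characteristic functions. Given
$\pp,\qq\in\mc P$ and Radon measures $\sigma,\mu$, let
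\begin{equation}\label{eq:test}
h_Q(x)=\|\chi_Q\|_{L^\cpp(\sigma)}^{1-p'(x)}\,\chi_Q(x),\qquad
k_Q(x)=\|\chi_Q\|_{L^\qq(\mu)}^{1-q(x)}\,\chi_Q(x),
\end{equation}
with $h_Q=0$ if $\sigma(Q)=0$ and $k_Q=0$ if $\mu(Q)=0$. For constant
exponents, $h_Q=\sigma(Q)^{-1/p}\chi_Q$ and $k_Q=\mu(Q)^{-1/q'}\chi_Q$.
Our first two theorems solve the two-weight problem.

\begin{thm}\label{thm:M}
Given $0\le\alpha<n$, $\pp\in LH$ and $\qq\in\mc P$, suppose
$p(x)\le q(x)$ for all $x$. For Radon measures $\sigma$ and $\mu$ the
following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M_\alpha(\cdot\,\sigma):L^\pp(\sigma)\to L^\qq(\mu)$ is bounded.
\item $\mathfrak M:=\sup_Q\|\chi_QM_\alpha(h_Q\sigma)\|_{L^\qq(\mu)}<\infty$.
\end{enumerate}
Moreover, the operator norm is $\sim\mathfrak M$.
\end{thm}

\begin{thm}\label{thm:I}
Given $0<\alpha<n$ and $\pp,\qq\in LH$, suppose $p(x)\le q(x)$ for all
$x$. For Radon measures $\sigma$ and $\mu$ the following are equivalent:
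\begin{enumerate}[label=(\roman*)]
\item $I_\alpha(\cdot\,\sigma):L^\pp(\sigma)\to L^\qq(\mu)$ is bounded.
\item The two constants
\[
\mathfrak I=\sup_Q\|\chi_QI_\alpha(h_Q\sigma)\|_{L^\qq(\mu)},\qquad
\mathfrak I^*=\sup_Q\|\chi_QI_\alpha(k_Q\mu)\|_{L^\cpp(\sigma)}
\]
are finite.
\end{enumerate}
Moreover, the operator norm is $\sim\mathfrak I+\mathfrak I^*$.
\end{thm}

Boundedness from $L^\pp_w$ to $L^\qq_v$ for a pair of weights is the case
$d\sigma=w(x)^{-p'(x)}dx$, $d\mu=v(x)^{q(x)}dx$. (Local finiteness of these
measures is necessary for boundedness.) Singular measures $\mu$ give trace
inequalities. Notice that Theorem~\ref{thm:M} requires no regularity of
$\qq$.

\begin{rem}
Testing on $\chi_Q/\|\chi_Q\|_{L^\pp(\sigma)}$ does not control the
operator norm. Let $n=1$, $\alpha=0$, $\pp=\qq$, $p(0)=2$, $p(1)=4$,
$\sigma=\epsilon(\delta_0+\delta_1)$ and $\mu=\delta_2$. An interval that
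contains $2$ and has positive $\sigma$-measure contains $1$. Hence this
testing constant is at most $2\epsilon/\epsilon^{1/4}=2\epsilon^{3/4}$. But
$f=\chi_{\{0\}}$ shows that the norm is at least $\epsilon^{1/2}/2$.
\end{rem}

We turn to one weight. If $1/q(x)=1/p(x)-\alpha/n$, let
\[
[w]_{A_{\pp,\qq}}
=\sup_Q|Q|^{-\lambda}\|w\chi_Q\|_\qq\|w^{-1}\chi_Q\|_\cpp .
\]
When $\alpha=0$ this is denoted by $[w]_{A_\pp}$. A Calder\'on--Zygmund
operator is an $L^2$-bounded operator with a standard kernel. Inequalities
for such operators are understood for bounded functions of compact support.

\begin{thm}\label{thm:sharp}
Given $0\le\alpha<n$ and $\pp\in LH$ with $\alpha p^+<n$, define $\qq$ by
$1/q(x)=1/p(x)-\alpha/n$. Let $T=I_\alpha$ if $\alpha>0$, and let $T$ be a
Calder\'on--Zygmund operator if $\alpha=0$. If
$[w]=[w]_{A_{\pp,\qq}}<\infty$, then
\begin{align}
\|(M_\alpha f)w\|_\qq&\lesssim[w]^{\lambda(p^-)'}\|fw\|_\pp,
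\label{eq:sharpM}\\
\|(Tf)w\|_\qq&\lesssim[w]^{\lambda\max\{(p^-)',\,q^+\}}\|fw\|_\pp.
\label{eq:sharpT}
\end{align}
For every such $\pp$ these bounds are attained, up to a constant, along
sequences of weights with $[w]\to\infty$. In~\eqref{eq:sharpT} with
$\alpha=0$ this holds for the Riesz transform $T=R_1$.
\end{thm}

All three theorems come from one inequality on Banach function spaces. By a
Banach function space over $\sigma$ we mean a Banach ideal $X$ of
$\sigma$-measurable functions that has the Fatou property and contains a
strictly positive function. Its associate space $X'$ has the norm
$\|g\|_{X'}=\sup\{\int|fg|\,d\sigma:\|f\|_X\le1\}$, and $X''=X$
isometrically. The space $X$ is $r$-convex if
\[
\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_X
\le C_r\Big(\sum_j\|f_j\|_X^r\Big)^{1/r}
\]
for all finite sums, and $r$-concave if the two sides satisfy the reverse
inequality with some constant.

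A dyadic grid $\mc D$ is the union over $k\in\mathbb Z$ of partitions of
$\R^n$ into cubes of side $2^k\ell_0$, such that any two cubes of $\mc D$
are nested or disjoint. For $\F\subset\mc D$ and $Q\in\F$, the \emph{ring}
of $Q$ is
\[
E_\F(Q)=Q\setminus\bigcup\{P\in\F:P\subsetneq Q\}.
\]
The rings are pairwise disjoint. They take the place of the intervals
$[b_{k+1},b_k)$ in~\cite{CDMO}.

\begin{defn}\label{def:ring}
Let $X$ and $Y$ be Banach function spaces over two Radon measures on
$\R^n$. The pair $(X,Y)$ has the \emph{ring property}, with constant
$\Gamma\ge1$, if for every finite subfamily $\F$ of every dyadic grid,
\begin{equation}\label{eq:ring}
\sum_{Q\in\F}\|f\chi_{E_\F(Q)}\|_X\|g\chi_{E_\F(Q)}\|_{Y'}
\le\Gamma\|f\|_X\|g\|_{Y'} .
\end{equation}
We say that $X$ has the ring property if $(X,X)$ does.
\end{defn}

If only families of disjoint cubes are allowed, \eqref{eq:ring} is
Berezhnoi's condition $\mc G$ \cite{Ber}. For $f\ge0$ and a cube with
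$0<\|\chi_Q\|_{X'}<\infty$, put
\[
a_Q^X(f)=\frac1{\|\chi_Q\|_{X'}}\int_Qf\,d\sigma .
\]

\begin{thm}\label{thm:embed}
Given $1<r<\infty$, suppose $X$ is an $r$-convex Banach function space over
$\sigma$ with the ring property. Let $\F$ be a finite subfamily of a dyadic
grid with $0<\|\chi_Q\|_{X'}<\infty$ for $Q\in\F$, and let
$\theta_Q=\|\chi_{E_\F(Q)}\|_{X'}/\|\chi_Q\|_{X'}$. If $e_Q\ge0$ vanishes
off $E_\F(Q)$ and $\|e_Q\|_X\le1$, then for $f\ge0$,
\[
\Big\|\sum_{Q\in\F}\theta_Q^{\,r'-1}a_Q^X(f)\,e_Q\Big\|_X
\le C(\Gamma,r,C_r)\|f\|_X .
\]
\end{thm}

When $X=L^r(\sigma)$ this is the boundedness of the dyadic maximal operator
with respect to $\sigma$. So Theorem~\ref{thm:embed} plays the role that
the weighted maximal operator has in~\cite{CDMO}. It also yields an $A_2$
theorem for Banach function spaces over Lebesgue measure, in terms of the
Muckenhoupt constant $[X]=\sup_Q|Q|^{-1}\|\chi_Q\|_X\|\chi_Q\|_{X'}$.

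\begin{thm}\label{thm:BFS}
Given $1<r\le s<\infty$, let $X$ be an $r$-convex Banach function space
over Lebesgue measure with the ring property and with $[X]<\infty$. Then
$\|M\|_{X\to X}\le C[X]^{r'}$. If $X$ is also $s$-concave, then
$\|T\|_{X\to X}\le C_T[X]^{\max\{r',s\}}$ for every Calder\'on--Zygmund
operator $T$. The constants depend on $X$ only through $\Gamma$, $r$, $s$
and the convexity and concavity constants.
\end{thm}

\begin{rem}
Under condition $\mc G$, the finiteness of $[X]$ characterizes the
weak-type inequality for $M$; see \cite{Ber} and \cite[Theorem~B]{N}.
However, $\mc G$ cannot replace the ring property in
Theorem~\ref{thm:BFS}. Let $X=L^\pp_w(\R)$, where $p=2$, $w=|x|^{-1/6}$ for
$x<0$ and $p=4$, $w=x^{1/12}$ for $x>0$. At most one interval of a disjoint
family contains $0$, so $\mc G$ follows from H\"older's inequality. On each
half-line we have a Muckenhoupt power weight, and
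$\|\chi_{(-t,t)}\|_X\sim t^{1/3}$, $\|\chi_{(-t,t)}\|_{X'}\sim t^{2/3}$;
hence $[X]<\infty$. But $f=x^{-1/3}\chi_{(1,R)}$ has norm $(\log R)^{1/4}$,
whereas $Mf\gtrsim|x|^{-1/3}$ on $(-R,-2)$, so that
$\|Mf\|_X\gtrsim(\log R)^{1/2}$ for large $R$. That conditions on disjoint
intervals do not suffice on weighted variable Lebesgue spaces was shown
in~\cite{GOR}.
\end{rem}

Section~\ref{sec:tech} establishes the ring property for log-H\"older
continuous exponents and collects the dyadic tools.
Theorem~\ref{thm:embed} is proved in Section~\ref{sec:embed}, the
two-weight theorems in Section~\ref{sec:two}, and the one-weight theorems
in Section~\ref{sec:one}.

\section{Technical results}\label{sec:tech}

We use the following standard facts. If $X$ is $r$-convex, then $X'$ is
$r'$-concave, and if $X$ is $s$-concave, then $X'$ is $s'$-convex, with the
same constants \cite[Proposition~1.d.4]{LT}. Let $\pp\in\mc P$ and
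$X=L^\pp(\sigma)$. Then $X'=L^\cpp(\sigma)$, and the two norms agree up to
a factor of $2$. A function has norm $1$ in $X$ if and only if
$\int|f|^{p(x)}d\sigma=1$, and
\begin{equation}\label{eq:modular}
\|f\chi_E\|_{L^\pp(\sigma)}\le m^{1/p^+_E}
\quad\text{whenever}\quad\int_E|f|^{p(x)}\,d\sigma\le m\le1 .
\end{equation}
For these facts see \cite[Section~3.2]{DHHR}. The triangle inequality in
$L^{\pp/p^-}(\sigma)$ shows that $X$ is $p^-$-convex. By duality it is
$p^+$-concave, and both constants are absolute. Finally, if $\pp\in LH$,
then $\cpp\in LH$.

Definition~\ref{def:ring} is symmetric: $(X,Y)$ has the ring property if
and only if $(Y',X')$ does, with the same constant. We will mostly use it
through the next lemma. The corresponding statement for condition $\mc G$
is well known; see \cite[Section~7.3]{DHHR} and \cite[Theorem~C]{N}.

\begin{lem}\label{lem:exchange}
Suppose $(X,Y)$ has the ring property and $\F$ is a finite subfamily of a
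dyadic grid. If $f_Q$ and $g_Q$ vanish off $E_\F(Q)$ and
$\|g_Q\|_Y\le\|f_Q\|_X$ for each $Q\in\F$, then
\[
\Big\|\sum_{Q\in\F}g_Q\Big\|_Y\le\Gamma\Big\|\sum_{Q\in\F}f_Q\Big\|_X .
\]
In particular, this applies to disjoint cubes, for which $E_\F(Q)=Q$.
\end{lem}

\begin{proof}
Let $Y$ be a space over $\mu$, let $f=\sum f_Q$, and let $\|u\|_{Y'}\le1$.
Then
\[
\int\Big|u\sum_Qg_Q\Big|\,d\mu
\le\sum_Q\|f\chi_{E_\F(Q)}\|_X\|u\chi_{E_\F(Q)}\|_{Y'}\le\Gamma\|f\|_X .
\]
Now take the supremum over $u$.
\end{proof}

The next lemma is the only place in the proofs of the upper bounds where
log-H\"older continuity is needed. For disjoint cubes, Lebesgue measure and
$\pp=\qq$ it is \cite[Theorem~7.3.22]{DHHR}. Many large cubes of $\F$ may
contain the origin, and the exponent is far from constant on them. What
saves us is that only one of their rings can meet a given dyadic cube of
unit size.

\begin{lem}\label{lem:LH}
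Given $\pp\in LH$ and $\qq\in\mc P$, suppose $\pp\le\qq$. For all Radon
measures $\sigma$ and $\mu$, the pair $(L^\pp(\sigma),L^\qq(\mu))$ has the
ring property, with a constant that depends only on $n$, $C_0$ and
$C_\infty$.
\end{lem}

\begin{proof}
Let $\|f\|_{L^\pp(\sigma)}\le1$ and $\|g\|_{L^\cqq(\mu)}\le1$, and let
$\F\subset\mc D$ be finite. We only need to consider those $Q\in\F$ whose
ring $E=E_\F(Q)$ is nonempty. Put
\[
m_Q=\max\Big\{\int_E|f|^{p(x)}d\sigma,\ \int_E|g|^{q'(x)}d\mu\Big\},
\qquad \omega_Q=\frac1{p^-_E}-\frac1{p^+_E}\in[0,1).
\]
Then $m_Q\le1$ and $\sum m_Q\le2$. Since $\qq\ge\pp$, we have
$1/(q')^+_E\ge1-1/p^-_E$. Hence, by \eqref{eq:modular}, for any
$0<\delta_Q\le1$,
\begin{equation}\label{eq:freeze}
\|f\chi_E\|_{L^\pp(\sigma)}\|g\chi_E\|_{L^\cqq(\mu)}
\le m_Q^{1-\omega_Q}\le\delta_Q^{-\omega_Q}(m_Q+\delta_Q).
\end{equation}
For the last inequality, consider the cases $m_Q\ge\delta_Q$ and
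$m_Q<\delta_Q$ separately.

Choose $x_Q\in E$ with $|x_Q|\le1+\inf_{x\in E}|x|$. Let $Q^*$ be the
largest cube in $\mc D$ such that $x_Q\in Q^*\subset Q$ and
$\ell(Q^*)\le1$, and set
\[
\delta_Q=\ell(Q^*)^{n+1}(e+|x_Q|)^{-n-1}.
\]
The condition at infinity gives $\omega_Q\log(e+|x_Q|)\lesssim1$. If
$\ell(Q)\le1$, then $Q^*=Q$ and the local condition gives
$\omega_Q\log(1/\ell(Q^*))\lesssim1$. If $\ell(Q)>1$, the same bound holds
because $\ell(Q^*)>1/2$. Therefore $\delta_Q^{-\omega_Q}\lesssim1$.

Since $Q^*$ meets the ring of $Q$, the cube $Q$ is the smallest member of
$\F$ that contains $Q^*$. Thus the map $Q\mapsto Q^*$ is injective, and
\[
\sum_Q\delta_Q\lesssim
\sum_{R\in\mc D,\ \ell(R)\le1}\ell(R)\int_R\frac{dx}{(e+|x|)^{n+1}}
\lesssim1 .
\]
Summing \eqref{eq:freeze} over $Q$ proves the lemma.
\end{proof}

We end this section with the dyadic tools. There are $3^n$ dyadic grids
$\mc D^j$ such that every cube is contained in a cube of comparable size
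from one of them; see, for example, \cite{LN}. It follows that at all
points
\begin{gather}
M_\alpha(f\sigma)\sim\sum_j\sup_{Q\in\mc D^j}
\frac{\chi_Q}{|Q|^\lambda}\int_Qf\,d\sigma,\label{eq:dyadM}\\
|x-y|^{-n\lambda}\sim\sum_j\sum_{Q\in\mc D^j}
\frac{\chi_Q(x)\chi_Q(y)}{|Q|^\lambda}.\label{eq:dyadI}
\end{gather}
By the Fatou property, to bound $M_\alpha$ or $I_\alpha$ it suffices to
bound the corresponding maximum or sum over a finite subfamily $\mc Q$ of
one grid, uniformly in $\mc Q$.

In a finite family $\F$, the \emph{children} of $Q$ are the maximal members
of $\F$ strictly contained in $Q$. The \emph{generation} of $Q$ is the
number of members of $\F$ that strictly contain it. A subfamily $\mc S$ of
a grid is \emph{sparse} if $|E_{\mc S}(Q)|\ge|Q|/2$ for all $Q\in\mc S$.
Subfamilies of sparse families are sparse. We write
$\avg f_Q=|Q|^{-1}\int_Qf\,dx$ and
$A_{\mc S}f=\sum_{Q\in\mc S}\avg f_Q\chi_Q$.

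We will use the sparse domination theorem of Conde-Alonso and
Rey~\cite{CR} and Lerner and Nazarov~\cite{LN}. If $T$ is a
Calder\'on--Zygmund operator and $f$ is bounded with compact support, there
are sparse families $\mc S_1,\dots,\mc S_{N(n)}$, each in some dyadic grid,
such that
\begin{equation}\label{eq:sparseT}
|Tf|\le C_T\sum_jA_{\mc S_j}|f|\quad\text{a.e.}
\end{equation}
(A family that is sparse in the weaker sense of~\cite{LN} splits into a
bounded number of families that are sparse in our sense; see
\cite[Section~6]{LN}.) The analog for $M$ and $I_\alpha$ is elementary and
well known.

\begin{lem}\label{lem:sparse}
Let $\mc Q$ be a finite subfamily of a grid and let $f\ge0$ be locally
integrable. There is a sparse family $\mc S\subset\mc Q$ such that
\[
\max_{Q\in\mc Q}\avg f_Q\chi_Q\le2\sum_{F\in\mc S}\avg f_F\chi_{E_{\mc S}(F)}
\]
and, if $0<\lambda<1$,
\[
\sum_{Q\in\mc Q}|Q|^{1-\lambda}\avg f_Q\chi_Q
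\lesssim\sum_{F\in\mc S}|F|^{1-\lambda}\avg f_F\chi_F .
\]
\end{lem}

\begin{proof}
Start with the maximal cubes of $\mc Q$. Given $F\in\mc S$, add the maximal
$Q\in\mc Q$ with $Q\subset F$ and $\avg f_Q>2\avg f_F$. These cubes cover
at most half of $F$. If $F$ is the smallest cube of $\mc S$ containing
$Q\in\mc Q$, then $\avg f_Q\le2\avg f_F$. The first inequality follows
because the averages increase as we descend in $\mc S$. The second follows
because $\sum_{Q\subset F}|Q|^{1-\lambda}\chi_Q\lesssim|F|^{1-\lambda}\chi_F$.
\end{proof}

\section{Proof of Theorem \ref{thm:embed}}\label{sec:embed}

\begin{proof}
Write $a_Q=a_Q^X(f)$ and $E(Q)=E_\F(Q)$. Recall that $X'$ also has the ring
property with constant $\Gamma$. Call a subfamily $\mc H\subset\F$
\emph{thin} if
\[
\|\chi_{Q\setminus E_{\mc H}(Q)}\|_{X'}\le\frac1{2\Gamma}\|\chi_Q\|_{X'}
\quad\text{for all }Q\in\mc H .
\]
We first prove the inequality for thin families, without the factors
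$\theta_Q$. We then write the general sum as an average of sums over thin
families.

\medskip

\textit{Estimate for thin families:} We claim that if $\mc H$ is thin, then
\begin{equation}\label{eq:thin}
\Big\|\sum_{Q\in\mc H}a_Qe_Q\Big\|_X\le4\Gamma\|f\|_X .
\end{equation}
For $Q\in\mc H$, let $\Omega_m(Q)$ be the union of the cubes of $\mc H$
that lie in $Q$ and are $m$ generations below it. Thus $\Omega_0(Q)=Q$ and
$\Omega_1(Q)=Q\setminus E_{\mc H}(Q)$. Apply Lemma~\ref{lem:exchange} in
$X'$ to the disjoint cubes $P$ that make up $\Omega_m(Q)$, comparing
$\chi_{\Omega_1(P)}$ with $(2\Gamma)^{-1}\chi_P$. This gives
$\|\chi_{\Omega_{m+1}(Q)}\|_{X'}\le\frac12\|\chi_{\Omega_m(Q)}\|_{X'}$, and
so $\|\chi_{\Omega_m(Q)}\|_{X'}\le2^{-m}\|\chi_Q\|_{X'}$. The sets
$\Omega_m(Q)\setminus\Omega_{m+1}(Q)$ partition $Q$. H\"older's inequality
on each of them yields
\begin{equation}\label{eq:aQ}
a_Q\le\sum_{m\ge0}2^{-m}\|f\chi_{Q\setminus\Omega_{m+1}(Q)}\|_X .
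\end{equation}

Fix $m$, and divide $\mc H$ into $m+1$ subfamilies according to the residue
of the generation modulo $m+1$. The ring of $Q$ in its subfamily is
$Q\setminus\Omega_{m+1}(Q)$, and this set contains $E(Q)$. By
Lemma~\ref{lem:exchange}, applied to each subfamily,
\[
\Big\|\sum_{Q\in\mc H}\|f\chi_{Q\setminus\Omega_{m+1}(Q)}\|_X\,e_Q\Big\|_X
\le(m+1)\Gamma\|f\|_X .
\]
Since $\sum_m(m+1)2^{-m}=4$, this and \eqref{eq:aQ} prove \eqref{eq:thin}.

\medskip

\textit{Construction of thin families:} To each $Q\in\F$ assign the interval
\[
J_Q=[\tau_Q,\tau_Q+\theta_Q^{r'}),\qquad
\tau_Q=\sum_{P\in\F,\ P\supsetneq Q}\theta_P^{r'} ,
\]
and for $t\ge0$ let $\F(t)=\{Q\in\F:t\in J_Q\}$. If $P\subsetneq Q$, then
$J_P$ lies to the right of $J_Q$. Hence the cubes in $\F(t)$ are pairwise
disjoint. Cubes with $\theta_Q=0$ belong to no $\F(t)$.

Fix $t$ and $Q\in\F(t)$. For $u\ge t$ define
\[
U_u=\bigcup_{P\in\F(u),\ P\subset Q}P,\qquad
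\varphi_u=\sum_{P\in\F(u),\ P\subset Q}\theta_P^{-1}\chi_{E(P)} .
\]
The sets $U_u$ decrease as $u$ increases. Indeed, if $P\in\F(u)$ and
$P\subset Q$, then the intervals $J_R$ with $R\in\F$ and
$P\subset R\subset Q$ are consecutive, so they cover $[t,u]$. Since
$\|\theta_P^{-1}\chi_{E(P)}\|_{X'}=\|\chi_P\|_{X'}$,
Lemma~\ref{lem:exchange} for disjoint cubes gives
$\|\chi_{U_u}\|_{X'}\le\Gamma\|\varphi_u\|_{X'}$. Since the rings are
disjoint and $|J_P|=\theta_P^{r'}$, we also have
$\int_t^\infty\varphi_u^{r'}\,du\le\chi_Q$.

Let $K=(2\Gamma^2C_r)^{r'}\ge1$. The map $u\mapsto\varphi_u$ is a step
function, so the $r'$-concavity of $X'$ gives
\begin{align*}
K^{1/r'}\|\chi_{U_{t+K}}\|_{X'}
&\le\Gamma\Big(\int_t^{t+K}\|\varphi_u\|_{X'}^{r'}\,du\Big)^{1/r'}\\
&\le\Gamma C_r\Big\|\Big(\int_t^{t+K}\varphi_u^{r'}\,du\Big)^{1/r'}\Big\|_{X'}
\le\Gamma C_r\|\chi_Q\|_{X'} .
\end{align*}
That is,
\begin{equation}\label{eq:decay}
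\|\chi_{U_{t+K}}\|_{X'}\le\frac1{2\Gamma}\|\chi_Q\|_{X'} .
\end{equation}

Now for $0\le v<K$ let $\mc H_v=\bigcup_{j\ge0}\F(v+jK)$. Suppose
$Q\in\F(t)$ with $t=v+jK$. A cube of $\mc H_v$ strictly contained in $Q$
belongs to $\F(u)$ for some $u\ge t+K$, and so it lies in $U_{t+K}$. By
\eqref{eq:decay}, $\mc H_v$ is thin.

\medskip

\textit{Averaging:} Since $|J_Q|\le1\le K$, the set of $v\in[0,K)$ such
that $Q\in\mc H_v$ has measure $\theta_Q^{r'}$. The functions $e_Q$ have
disjoint supports and $r'/r=r'-1$. Therefore
\[
\sum_{Q\in\F}\theta_Q^{r'-1}a_Qe_Q
=\Big(\int_0^K\Big(\sum_{Q\in\mc H_v}a_Qe_Q\Big)^r\,dv\Big)^{1/r}.
\]
By $r$-convexity and \eqref{eq:thin}, the norm of the right-hand side is at
most $4\Gamma C_rK^{1/r}\|f\|_X$.
\end{proof}

\section{Proofs of Theorems \ref{thm:M} and \ref{thm:I}}\label{sec:two}

Throughout this section $X=L^\pp(\sigma)$ with $\pp\in LH$. Suppose
$\sigma(Q)>0$ and let $c=\|\chi_Q\|_{L^\cpp(\sigma)}$, so that
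$\int_Qc^{-p'(x)}d\sigma=1$. Since $(1-p'(x))p(x)=-p'(x)$, we get
\begin{equation}\label{eq:norming}
\|h_Q\|_X=1,\qquad\int_Qh_Q\,d\sigma=c\ge\tfrac12\|\chi_Q\|_{X'} .
\end{equation}
The functions $k_Q$ have the same properties in $L^\cqq(\mu)$. In
particular, the testing conditions are necessary and the testing constants
are bounded by a multiple of the operator norms; for $\mathfrak I^*$ we
also use duality. It remains to prove sufficiency. We begin with a version
of the construction of principal cubes.

\begin{lem}\label{lem:stop}
Let $\mc Q$ be a finite subfamily of a grid, and let $0\le f\in X$ satisfy
$\int_Qf\,d\sigma>0$ for all $Q\in\mc Q$. There is a family
$\F\subset\mc Q$, containing the maximal cubes of $\mc Q$, with the
following properties. Here $a_F=a_F^X(f)$, and $\pi_\F Q$ is the smallest
cube of $\F$ that contains $Q$.
\begin{enumerate}[label=(\alph*)]
\item If $Q\in\mc Q$ and $\pi_\F Q=F$, then
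$\int_Qf\,d\sigma\le4a_F\int_Qh_F\,d\sigma$.
\item $\|\chi_{E_\F(F)}\|_{X'}\ge\frac14\|\chi_F\|_{X'}$ for all $F\in\F$.
\item There is a function $\varphi\ge0$ with $\|\varphi\|_X\lesssim\|f\|_X$
and $\|\varphi\chi_{E_\F(F)}\|_X=a_F$ for all $F\in\F$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the maximal cubes of $\mc Q$. Given $F\in\F$, let its children
be the maximal $Q\in\mc Q$ such that $Q\subset F$ and
\[
\frac{\int_Qf\,d\sigma}{\int_Ff\,d\sigma}
>2\,\frac{\int_Qh_F\,d\sigma}{\int_Fh_F\,d\sigma}.
\]
If $\pi_\F Q=F$, this inequality fails, and (a) follows from
\eqref{eq:norming}. Summing the inequality over the children shows that
they carry at most half of the integral of $h_F$. Hence
\[
\|\chi_{E_\F(F)}\|_{X'}\ge\int_{E_\F(F)}h_F\,d\sigma
\ge\frac12\int_Fh_F\,d\sigma\ge\frac14\|\chi_F\|_{X'},
\]
which is (b). In particular $\sigma(E_\F(F))>0$. Let
\[
\varphi=\sum_{F\in\F}a_F\frac{\chi_{E_\F(F)}}{\|\chi_{E_\F(F)}\|_X}.
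\]
By Lemma~\ref{lem:LH} we may apply Theorem~\ref{thm:embed} with $r=p^-$.
Since $\theta_F\ge1/4$, we get (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Fix $0\le f\in X$ and a finite subfamily $\mc Q$ of a grid. By
\eqref{eq:dyadM} it is enough to estimate
\[
\Phi=\max_{Q\in\mc Q}c_Q\chi_Q,\qquad c_Q=|Q|^{-\lambda}\int_Qf\,d\sigma .
\]
Delete from $\mc Q$ the cubes with $c_Q=0$, and those for which
$c_Q\le c_P$ for some $P\in\mc Q$ with $P\supsetneq Q$. This does not
change $\Phi$. Afterwards $\Phi(x)=c_Q$, where $Q$ is the smallest cube of
$\mc Q$ containing $x$.

Let $\F$ and $\varphi$ be given by Lemma~\ref{lem:stop}. With $x$ and $Q$
as above, $F=\pi_\F Q$ is the smallest cube of $\F$ containing $x$, so
$x\in E_\F(F)$. By (a), $c_Q\le4a_FM_\alpha(h_F\sigma)(x)$. Thus
\[
\Phi\le4\sum_{F\in\F}a_FM_\alpha(h_F\sigma)\chi_{E_\F(F)} .
\]
The term of the sum with index $F$ has $L^\qq(\mu)$ norm at most
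$\mathfrak Ma_F=\mathfrak M\|\varphi\chi_{E_\F(F)}\|_X$. By
Lemmas~\ref{lem:exchange} and~\ref{lem:LH} and by (c),
\[
\|\Phi\|_{L^\qq(\mu)}\lesssim\mathfrak M\|\varphi\|_X
\lesssim\mathfrak M\|f\|_X .\qedhere
\]
\end{proof}

For the Riesz potential we use parallel stopping cubes, as in Hyt\"onen's
proof~\cite{Hy14} of the theorem of Lacey, Sawyer and
Uriarte-Tuero~\cite{LSU} on positive dyadic operators.

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $V=L^\cqq(\mu)$. Fix $0\le f\in X$, $0\le g\in V$ and a finite
subfamily $\mc Q$ of a grid. By \eqref{eq:dyadI} and duality it suffices to
show that
\[
\Lambda:=\sum_{Q\in\mc Q}\frac1{|Q|^\lambda}\int_Qf\,d\sigma\int_Qg\,d\mu
\lesssim(\mathfrak I+\mathfrak I^*)\|f\|_X\|g\|_V .
\]
We may assume that every term is positive. Apply Lemma~\ref{lem:stop} to
$f\in X$ to get $\F$ and $\varphi$, and apply it to $g\in V$ to get a
family $\mc H$. For each $Q\in\mc Q$ the cubes $\pi_\F Q$ and
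$\pi_{\mc H}Q$ are nested. Let $\Lambda_1$ be the part of the sum in which
$\pi_{\mc H}Q\subset\pi_\F Q$. We will prove that
$\Lambda_1\lesssim\mathfrak I\|f\|_X\|g\|_V$. Since $\cqq\le\cpp$, the rest
of the sum is then bounded by a multiple of $\mathfrak I^*\|f\|_X\|g\|_V$,
by symmetry.

\medskip

\textit{Localization of $g$:} If $P\in\F$ is not maximal, let $\widehat P$
be its parent in $\F$. Let $\mc B$ be the set of such $P$ for which there
is $H\in\mc H$ with $P\subsetneq H\subset\widehat P$. Put $b_P=a_P^V(g)$
and, for $F\in\F$,
\[
g_F=g\chi_{E_\F(F)}+2\sum_{P\in\mc B,\ \widehat P=F}b_Pk_P .
\]
Suppose $\pi_{\mc H}Q\subset\pi_\F Q=F$. If a child $P$ of $F$ meets $Q$,
then $P\subsetneq Q\subset\pi_{\mc H}Q\subset F$, so $P\in\mc B$. Moreover,
$\int_Pg\,d\mu\le2b_P\int_Pk_P\,d\mu$ by \eqref{eq:norming}. Hence
$\int_Qg\,d\mu\le\int_Qg_F\,d\mu$. By Lemma~\ref{lem:stop}(a),
\eqref{eq:dyadI} and H\"older's inequality,
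\begin{equation}\label{eq:L1}
\Lambda_1\lesssim\sum_{F\in\F}a_F\int_FI_\alpha(h_F\sigma)\,g_F\,d\mu
\lesssim\mathfrak I\sum_{F\in\F}a_F\|g_F\|_V .
\end{equation}

\medskip

\textit{The rings of $\mc B$:} Split $\mc B=\mc B_0\cup\mc B_1$ according
to the parity of the generation in $\mc B$. We claim that
\begin{equation}\label{eq:B}
\|\chi_P\|_{V'}\lesssim\|\chi_{E_{\mc B_i}(P)}\|_{V'},\qquad P\in\mc B_i .
\end{equation}
Let $H_j$ be the maximal cubes among those of $\mc H$ contained in $P$, and
set
\[
U=\Big(P\setminus\bigcup_jH_j\Big)\cup\bigcup_jE_{\mc H}(H_j).
\]
Suppose $P''\in\mc B_i$ and $P''\subsetneq P$. Then
$P''\subsetneq P'\subsetneq P$ for some $P'\in\mc B$. By the definition of
$\mc B$ there are $H',H''\in\mc H$ with
\[
P''\subsetneq H''\subset P'\subsetneq H'\subset P .
\]
So $H''$ is strictly contained in some $H_j$, and therefore $P''$ does not
meet $U$. This shows that $U\subset E_{\mc B_i}(P)$. On the other hand,
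Lemma~\ref{lem:stop}(b) for $\mc H$ and Lemma~\ref{lem:exchange} for the
disjoint cubes $H_j$ give
\[
\Big\|\sum_j\chi_{H_j}\Big\|_{V'}
\lesssim\Big\|\sum_j\chi_{E_{\mc H}(H_j)}\Big\|_{V'} .
\]
Hence $\|\chi_P\|_{V'}\lesssim\|\chi_U\|_{V'}$, and \eqref{eq:B} follows.

\medskip

\textit{Summation:} The rings of $\F$ may be $\mu$-null, so we pass to the
auxiliary space $Z=L^\cqq(\sigma)$. By Lemma~\ref{lem:LH}, the pairs
$(V,Z)$, $(Z,V)$, $(X,V')$ and $(X,Z')$ all have the ring property. For
$P\in\mc B$ let $z_P=\chi_{E_\F(P)}/\|\chi_{E_\F(P)}\|_Z$, which is well
defined by Lemma~\ref{lem:stop}(b). Put
\[
\psi=\sum_{P\in\mc B}b_Pz_P,\qquad
\psi_F=\sum_{P\in\mc B,\ \widehat P=F}b_Pz_P .
\]
Note that $E_\F(P)\subset E_{\mc B_i}(P)$ for $P\in\mc B_i$. We apply
Lemma~\ref{lem:exchange} to the pair $(V,Z)$ and the family $\mc B_i$, and
then Theorem~\ref{thm:embed} in $V$ together with \eqref{eq:B}. This gives
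\begin{equation}\label{eq:psi}
\|\psi\|_Z\lesssim\sum_{i=0,1}\Big\|\sum_{P\in\mc B_i}b_P
\frac{\chi_{E_{\mc B_i}(P)}}{\|\chi_{E_{\mc B_i}(P)}\|_V}\Big\|_V
\lesssim\|g\|_V .
\end{equation}
The children of $F$ are disjoint and $\|k_P\|_V=\|z_P\|_Z=1$. So
Lemma~\ref{lem:exchange} for $(Z,V)$ yields
\[
\|g_F\|_V\lesssim\|g\chi_{E_\F(F)}\|_V+\|\psi_F\|_Z .
\]
By Lemma~\ref{lem:stop}(c) and the ring property of $(X,V')$,
\[
\sum_{F\in\F}a_F\|g\chi_{E_\F(F)}\|_V\lesssim\|\varphi\|_X\|g\|_V
\lesssim\|f\|_X\|g\|_V .
\]
Finally, split $\F=\F_0\cup\F_1$ by the parity of the generation. If
$F\in\F_i$, then $E_{\F_i}(F)$ is the union of $E_\F(F)$ and the rings in
$\F$ of the children of $F$. By the ring property of $(X,Z')$ and
\eqref{eq:psi},
\[
\sum_{F\in\F_i}a_F\|\psi_F\|_Z
\le\sum_{F\in\F_i}\|\varphi\chi_{E_{\F_i}(F)}\|_X\|\psi\chi_{E_{\F_i}(F)}\|_Z
\lesssim\|f\|_X\|g\|_V .
\]
Inserting these estimates in \eqref{eq:L1} gives the required bound for
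$\Lambda_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:BFS} and \ref{thm:sharp}}\label{sec:one}

With Theorem~\ref{thm:embed} available, we can follow the short proofs of
the constant exponent bounds due to Cruz-Uribe, Martell and
P\'erez~\cite{CMP} and Moen~\cite{Mo}.

\begin{proof}[Proof of Theorem \ref{thm:BFS}]
Let $\mc S$ be a finite sparse family, write $E(Q)=E_{\mc S}(Q)$, and put
\[
\theta_Q=\frac{\|\chi_{E(Q)}\|_{X'}}{\|\chi_Q\|_{X'}}\le1,\qquad
\eta_Q=\frac{\|\chi_{E(Q)}\|_X}{\|\chi_Q\|_X}\le1 .
\]
By H\"older's inequality, $|Q|/2\le|E(Q)|\le\theta_Q\eta_Q[X]\,|Q|$. Thus
\begin{equation}\label{eq:theta}
\theta_Q\ge\theta_Q\eta_Q\ge(2[X])^{-1}.
\end{equation}
Let $f\ge0$ and $a_Q=a_Q^X(f)$. Since $\avg f_Q\le[X]a_Q/\|\chi_Q\|_X$,
\[
\sum_{Q\in\mc S}\avg f_Q\chi_{E(Q)}
\le[X](2[X])^{r'-1}\sum_{Q\in\mc S}\theta_Q^{r'-1}a_Q
\frac{\chi_{E(Q)}}{\|\chi_Q\|_X}.
\]
By Theorem~\ref{thm:embed} the norm of the right-hand side is at most
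$C[X]^{r'}\|f\|_X$. The bound for $M$ now follows from
Lemma~\ref{lem:sparse} and \eqref{eq:dyadM}.

Suppose that $X$ is also $s$-concave, so that $X'$ is $s'$-convex, and let
$\gamma=\max\{r',s\}$. Given $0\le g\in X'$, let $b_Q=a_Q^{X'}(g)$ and
\[
\varphi=\sum_{Q\in\mc S}\theta_Q^{r'-1}a_Q
\frac{\chi_{E(Q)}}{\|\chi_{E(Q)}\|_X},\qquad
\psi=\sum_{Q\in\mc S}\eta_Q^{s-1}b_Q
\frac{\chi_{E(Q)}}{\|\chi_{E(Q)}\|_{X'}} .
\]
Theorem~\ref{thm:embed}, in $X$ and in $X'$, gives
$\|\varphi\|_X\le C\|f\|_X$ and $\|\psi\|_{X'}\le C\|g\|_{X'}$. By
\eqref{eq:theta},
$\theta_Q^{r'-1}\eta_Q^{s-1}\ge(\theta_Q\eta_Q)^{\gamma-1}\ge(2[X])^{1-\gamma}$.
Hence, by the ring property,
\begin{align*}
\int_{\R^n}(A_{\mc S}f)\,g\,dx&\le[X]\sum_{Q\in\mc S}a_Qb_Q\\
&\le2^{\gamma-1}[X]^\gamma\sum_{Q\in\mc S}
\|\varphi\chi_{E(Q)}\|_X\|\psi\chi_{E(Q)}\|_{X'}
\le C[X]^\gamma\|f\|_X\|g\|_{X'} .
\end{align*}
That is,
\begin{equation}\label{eq:AS}
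\|A_{\mc S}\|_{X\to X}\le C[X]^{\max\{r',s\}} .
\end{equation}
By the Fatou property this extends to infinite sparse families, and
\eqref{eq:sparseT} gives the bound for $T$.
\end{proof}

We prove Theorem~\ref{thm:sharp} in three parts: the case $\alpha=0$, the
case $\alpha>0$, and sharpness.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sharp} for
$\alpha=0$]
Let $X=L^\pp_w$. The maps $f\mapsto fw$ and $g\mapsto gw^{-1}$ are
isometries of $X$ onto $L^\pp$ and of $X'$ onto $(L^\pp)'$. So the ring,
convexity and concavity constants of $X$ are those of $L^\pp$, and they do
not depend on $w$. Also $[X]\sim[w]_{A_\pp}$. Now apply
Lemma~\ref{lem:LH} and Theorem~\ref{thm:BFS} with $r=p^-$ and $s=p^+$.
\end{proof}

For $\alpha>0$ we use the Hedberg-type inequality that
\cite[Lemma~4.2]{CDMO} proves for the Stieltjes kernel, following the
argument of~\cite{GPS} for $M_\alpha$. It cannot be applied to $I_\alpha$
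directly, since $|x-y|^{-n}$ is not locally integrable, but it does apply
to the kernel of a sparse operator.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sharp} for
$\alpha>0$]
Let $\sss=\lambda\qq$ and $W=w^{1/\lambda}$. Since $1/q(x)+1/p'(x)=\lambda$,
we have $s'(\cdot)=\lambda\cpp$ and $\sss\in LH$. Furthermore,
\begin{equation}\label{eq:rescale}
[W]_{A_\sss}=[w]^{1/\lambda},\qquad(s^-)'=\lambda(p^-)',\qquad s^+=\lambda q^+ .
\end{equation}
Let $f\ge0$ with $\|fw\|_\pp\le1$, and define $u\ge0$ by
$(uW)^{s(x)}=(fw)^{p(x)}$. Then $\|uW\|_\sss\le1$ and
$f=u^\lambda(fw)^{(1-\lambda)p(x)}$. By H\"older's inequality with
exponents $1/\lambda$ and $1/(1-\lambda)$, for every kernel $K\ge0$,
\begin{equation}\label{eq:hedberg}
\int K(x,y)^\lambda f(y)\,dy\le\Big(\int K(x,y)u(y)\,dy\Big)^\lambda .
\end{equation}
Taking $K(x,y)=|Q|^{-1}\chi_Q(x)\chi_Q(y)$ gives
$M_\alpha f\le(Mu)^\lambda$. By the case $\alpha=0$ and \eqref{eq:rescale},
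\[
\|(M_\alpha f)w\|_\qq\le\|(Mu)W\|_\sss^\lambda
\lesssim[W]_{A_\sss}^{\lambda(s^-)'}=[w]^{\lambda(p^-)'} .
\]

Now let $\mc S$ be a finite sparse family, and let
$K(x,y)=\sum_{Q\in\mc S}|Q|^{-1}\chi_Q(x)\chi_Q(y)$. The cubes that contain
both $x$ and $y$ are nested, and their volumes grow at least geometrically.
Comparing with the term from the smallest one, we get
\[
\sum_{Q\in\mc S}|Q|^{-\lambda}\chi_Q(x)\chi_Q(y)\lesssim K(x,y)^\lambda .
\]
So by \eqref{eq:hedberg},
$\sum_{Q\in\mc S}|Q|^{1-\lambda}\avg f_Q\chi_Q\lesssim(A_{\mc S}u)^\lambda$.
By \eqref{eq:AS} for $X=L^\sss_W$ and by \eqref{eq:rescale},
\[
\|(A_{\mc S}u)^\lambda w\|_\qq=\|(A_{\mc S}u)W\|_\sss^\lambda
\lesssim[w]^{\lambda\max\{(p^-)',\,q^+\}} .
\]
Lemma~\ref{lem:sparse} and \eqref{eq:dyadI} now give \eqref{eq:sharpT}.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:sharp}]
We place a truncated form of the usual power weight example near a point
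where $\pp$ is smallest. We will use that if $\sss\in LH$, then
\begin{equation}\label{eq:cubes}
\|\chi_Q\|_\sss\sim
\begin{cases}|Q|^{1/s(x)},&|Q|\le2^n,\ x\in Q,\\
|Q|^{1/s_\infty},&|Q|\ge1;\end{cases}
\end{equation}
see \cite[Corollary~4.5.9]{DHHR}. In particular,
$\|\chi_Q\|_\qq\|\chi_Q\|_\cpp\sim|Q|^\lambda$, and the same holds for
balls.

The exponent $\pp$ extends continuously to $\R^n\cup\{\infty\}$, so it
takes the value $p^-$ at some point $x_0$ of this set. After a translation,
$x_0=0$ or $x_0=\infty$. A subscript $0$ will denote the value of an
exponent at $x_0$; thus $p_0=p^-$. For large $N$ let
\[
(a,b)=(e^{-2N},e^{-N})\ \text{ if }x_0=0,\qquad
(a,b)=(e^N,e^{2N})\ \text{ if }x_0=\infty .
\]
Write $B_t=B(0,t)$ and $A=B_b\setminus B_a$. Let $\sss$ be any of $\pp$,
$\cpp$, $\qq$. On $A$ we have $|s(x)-s_0|\lesssim1/N$, and hence
$(N^{-1}|x|^{-n})^{s(x)/s_0}\sim N^{-1}|x|^{-n}$. It follows that
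\begin{equation}\label{eq:annulus}
\big\||x|^{-n/s_0}\chi_D\big\|_\sss\sim N^{1/s_0}
\quad\text{if }D\subset A\text{ and }\int_D|x|^{-n}dx\sim N .
\end{equation}
By \eqref{eq:cubes} we also have $\|\chi_{B_t}\|_\sss\sim t^{n/s_0}$ for
$a\le t\le b$.

Let $\rho(t)=\min\{\max\{t,a\},b\}^{n/p_0'}$ and $w(x)=\rho(|x|)$. We claim
that
\begin{equation}\label{eq:wN}
[w]\lesssim N^{1/p_0'} .
\end{equation}
If $\operatorname{dist}(Q,0)\ge\ell(Q)$, then $w$ is comparable to a
constant on $Q$, and $Q$ contributes a bounded amount to $[w]$. Any other
cube lies in a ball $B_t$ with $t\sim\ell(Q)$. Since
$\|w\chi_{B_t}\|_\qq\le\rho(t)\|\chi_{B_t}\|_\qq$, it is enough to show that
\begin{equation}\label{eq:winv}
\|w^{-1}\chi_{B_t}\|_\cpp\lesssim N^{1/p_0'}\rho(t)^{-1}\|\chi_{B_t}\|_\cpp .
\end{equation}
This is clear if $t\le a$. If $t>a$, then
$w^{-1}\chi_{B_t}\le w^{-1}\chi_{B_b}+\rho(t)^{-1}\chi_{B_t}$. By
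\eqref{eq:annulus},
\[
\|w^{-1}\chi_{B_b}\|_\cpp
\le a^{-n/p_0'}\|\chi_{B_a}\|_\cpp+\big\||x|^{-n/p_0'}\chi_A\big\|_\cpp
\lesssim N^{1/p_0'} .
\]
Moreover, $\rho(t)^{-1}\|\chi_{B_t}\|_\cpp\gtrsim1$, because $B_t$ contains
$B_{\min\{t,b\}}$. This proves \eqref{eq:winv} and so \eqref{eq:wN}.

Let $\Sigma=\{x:x_1>|x|/2\}$ and $f(y)=|y|^{-n}\chi_{A\cap(-\Sigma)}(y)$.
By \eqref{eq:annulus}, $\|fw\|_\pp\sim N^{1/p_0}$. For $x\in\Sigma$ and
$y\in-\Sigma$, the kernel of $R_1$ dominates the Stieltjes kernel:
\[
\frac{x_1-y_1}{|x-y|^{n+1}}\ge\frac1{2(|x|+|y|)^n}.
\]
Let $S$ be one of the operators $M_\alpha$, $I_\alpha$ (if $\alpha>0$) or
$R_1$ (if $\alpha=0$). In each case, for $x\in\Sigma$ with
$\sqrt{ab}<|x|<b$,
\[
Sf(x)w(x)\gtrsim\frac{w(x)}{|x|^{n\lambda}}\int_{|y|<|x|}f(y)\,dy
\gtrsim N|x|^{-n/q_0}.
\]
By \eqref{eq:annulus}, $\|(Sf)w\|_\qq\gtrsim N^{1+1/q_0}$. Therefore, by
\eqref{eq:wN},
\[
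\|S\|_{L^\pp_w\to L^\qq_w}\gtrsim N^{1+1/q_0-1/p_0}=N^\lambda
\gtrsim[w]^{\lambda(p^-)'} .
\]
The upper bounds show that $[w]\to\infty$ as $N\to\infty$. This proves that
\eqref{eq:sharpM} is sharp, and that \eqref{eq:sharpT} is sharp if
$(p^-)'\ge q^+$.

If $q^+>(p^-)'$, apply the same construction to the pair $(\cqq,\cpp)$ in
place of $(\pp,\qq)$, and call the resulting weights $w^{-1}$. We have
$[w^{-1}]_{A_{\cqq,\cpp}}=[w]_{A_{\pp,\qq}}$ and $((q')^-)'=q^+$. Since
$I_\alpha$ and $R_1$ are self-adjoint up to sign, duality gives
$\|T\|_{L^\pp_w\to L^\qq_w}\gtrsim[w]^{\lambda q^+}$.
\end{proof}

\end{document}
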